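\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\muf}{\mu_{\flat}}
\newcommand{\nuf}{\nu_{\flat}}
\newcommand{\Ef}{E_{\flat}}
\newcommand{\aL}{\alpha_{L}}
\newcommand{\Bt}{\mathrm{B}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arccot}{arccot}

\title[The flattening transition]{The flattening transition for anisotropic Coulomb and Riesz energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study charges in a harmonic trap of $\R^d$ that repel through the kernel $|z|^{-s}(1+\alpha z_d^2/|z|^2)$, with $s>0$ and $d-3\le s<d-1$. In dimensions two and three the ground state is known to collapse onto a flat disc for large $\alpha$. The collapse occurs where the energy is not convex, and its onset had not been located. We find the exact critical value, which is $\alpha_*\approx1.108$ for the three-dimensional Coulomb case. From this value on, the flat disc is the unique minimizer, and all $N$-particle ground states are flat, for every $N$. Just below it, every minimizer expels two small discs to a finite distance. We compute their position, mass and shape to leading order. The proof compares an arbitrary state with an average of its oblique projections.
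\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Edge dislocations of equal sign repel each other with a strength that depends on direction, and they tend to line up in walls. This has led to the study of models in which a Coulomb or Riesz repulsion is supplemented by a term favouring one hyperplane. Write the points of $\R^d$, $d\ge2$, as $z=(x,y)\in\R^k\times\R$ with $k=d-1$. The basic kernel is
\begin{equation}\label{eq:W}
W_\alpha(z)=\frac1{|z|^s}+\alpha\,\frac{y^2}{|z|^{s+2}},\qquad W_\alpha(0)=+\infty,\qquad\alpha\ge0 .
\end{equation}
In a trap $V_\lambda(z)=|x|^2+\lambda y^2$, $\lambda>0$, the energy of a probability measure $\mu$ is
\begin{equation}\label{eq:E}
\E_{\alpha,\lambda}[\mu]=\iint W_\alpha(z-z')\,d\mu(z)\,d\mu(z')+\int V_\lambda\,d\mu ,
\end{equation}
and that of $N$ particles $Z=(z_1,\dots,z_N)$ is
\begin{equation}\label{eq:HN}
H_N(Z)=\frac1{N^2}\sum_{i\ne j}W_\alpha(z_i-z_j)+\frac1N\sum_{i}V_\lambda(z_i).
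\end{equation}
Both have minimizers, by lower semicontinuity and the growth of the trap. The case usually considered is $\lambda=1$. Up to a translation and a dilation, it is equivalent to replacing the trap by a quadratic attraction between the particles.

We call a measure or a configuration \emph{flat} if it lies in the hyperplane $\{y=0\}$. Two effects compete:
\begin{itemize}
\item The isotropic part of \eqref{eq:W} spreads the charge in all $d$ directions.
\item The anisotropic part is nonnegative and vanishes on flat states, which can have finite energy when $s<k$.
\end{itemize}
We assume throughout that
\begin{equation}\label{eq:range}
s>0,\qquad d-3\le s<d-1 .
\end{equation}
This covers all $0<s<k$ when $d=2,3$, and the Coulomb exponent $s=d-2$ in every dimension $d\ge3$. The best flat measure is the classical profile (see \cite{CafVaz} and Section~\ref{sec:radial})
\begin{equation}\label{eq:flat}
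\muf=\nuf\otimes\delta_0,\qquad d\nuf(x)=\mathrm{const}\,\big(R^2-|x|^2\big)^{(s+2-k)/2}\,\mathbf 1_{|x|<R}\,dx .
\end{equation}
Its radius $R$ and its energy $\Ef$ do not depend on $\alpha$ or $\lambda$. The question is when it is the ground state.

The Fourier transform of $W_\alpha$ is a positive multiple of $|\xi|^{s-d}\big(s+\alpha-\alpha(d-s)\xi_d^2/|\xi|^2\big)$. Hence the energy is convex exactly when
\[
\alpha\le\aL:=\frac{s}{k-s},
\]
and in this range minimizers can be identified from the Euler--Lagrange conditions. For the planar logarithmic kernel of dislocation theory, Mora, Rondi and Scardia \cite{MRS} proved that the ground state is a wall. There the collapse happens precisely at the end of the convex range \cite{CMMRSV1}. For the Coulomb kernel with $d\ge3$ and $\lambda=1$, Carrillo, Mateu, Mora, Rondi, Scardia and Verdera \cite{CMMRSV2} found instead that the minimizer is still a solid spheroid at $\alpha=\aL$. The convex theory has since been extended to general angular profiles \cite{CS2,CS3,MMRSV,FMMRSV}; see \cite{Mora} for a review.

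Beyond $\aL$, the main results are those of Carrillo and Shu \cite{CS2,CS3}. For $d=2,3$, $\lambda=1$ and a class of profiles containing \eqref{eq:W}, they proved that there is a finite $\alpha_*$ such that $\muf$ is the unique minimizer for $\alpha>\alpha_*$ and is not a minimizer for $\alpha<\alpha_*$. They also showed that there is in general a gap between $\aL$ and $\alpha_*$, where their simulations display fragmented ground states. Their argument does not give the value of $\alpha_*$, and the behaviour of minimizers at intermediate $\alpha$ is left as an open problem in \cite{CS3}.

In this paper we determine $\alpha_*$ for the kernel \eqref{eq:W} in the whole range \eqref{eq:range}, and we describe how the flat state breaks up below it. To our knowledge neither was known for any pair $(d,s)$ in this range.

\subsection{Main results}
Set
\begin{equation}\label{eq:pq}
p=\frac s2,\qquad q=\frac{k-s}2\in(0,1],\qquad m=\frac sk,\qquad d\beta(v)=\frac{v^{p-1}(1-v)^{q-1}}{\Bt}\,dv ,
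\end{equation}
where $\Bt=\Gamma(p)\Gamma(q)/\Gamma(p+q)$. Thus $\beta$ is a probability measure on $(0,1)$ with mean $m$. For $\alpha>\aL$ let
\begin{equation}\label{eq:h}
h(v)=1+\alpha-\frac{\alpha v}{m}.
\end{equation}
We shall see that there is a unique $b\in(0,1)$ with $\int_b^1h\,d\beta=0$. We define
\begin{equation}\label{eq:Lambda}
a=\sqrt{\frac b{1-b}},\qquad \Lambda(\alpha)=\frac1m\int_0^b h(v)\,\frac v{1-v}\,d\beta(v).
\end{equation}

\begin{theorem}[\textbf{Exact flattening threshold}]\label{thm:main}\mbox{}\\
The function $\Lambda$ is a $C^1$ bijection from $(\aL,\infty)$ onto $(0,1+\aL)$, with $\Lambda'<0$. Let $\alpha>\aL$.
\begin{enumerate}
\item If $\lambda\ge\Lambda(\alpha)$, then $\muf$ is the unique minimizer of $\E_{\alpha,\lambda}$. Moreover, for every $N\ge2$, all minimizers of $H_N$ are flat.
\item If $\lambda<\Lambda(\alpha)$, then $\min\E_{\alpha,\lambda}<\Ef$, so that no minimizer is flat. For $N$ large enough, no minimizer of $H_N$ is flat either.
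\end{enumerate}
In particular, for $\lambda=1$ and $\alpha\ge0$, the measure $\muf$ is a minimizer if and only if
\[
\alpha\ge\alpha_*:=\Lambda^{-1}(1).
\]
\end{theorem}

For $d=3$ and $s=1$ one has $\aL=1$, and the critical curve is parametrized by $a>0$ as
\[
\alpha=\frac{1+a^2}{a}\arccot a,\qquad \Lambda=\frac4\pi\Big(a^2\arccot a-(2\alpha-1)(a-\arctan a)\Big).
\]
Solving $\Lambda=1$ numerically gives $a\approx2.444$ and $\alpha_*\approx1.108$.

The proof shows that $\lambda\ge\Lambda(\alpha)$ is also the exact condition for $\muf$ to satisfy the Euler--Lagrange inequality. This necessary condition is therefore sufficient, although the energy is not convex. Part (1) extends at once to any kernel that is at least $W_\alpha$ and agrees with it on $\{y=0\}$. It thus gives the best constant for collapse criteria of this form.

Our second result concerns the other side of the critical curve. Let
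\begin{equation}\label{eq:HA}
H=\frac Ra,\qquad P_\pm=(0,\pm H),\qquad A=\frac1m\int_b^1(v-b)\,d\beta(v),
\end{equation}
which are continuous functions of $\alpha$. We write $B_r$ for the closed ball of radius $r$ about the origin of $\R^k$.

\begin{theorem}[\textbf{Emission of two satellites}]\label{thm:sat}\mbox{}\\
Let $(\alpha_n,\lambda_n)\to(\alpha_\infty,\Lambda(\alpha_\infty))$, with $\alpha_\infty>\aL$ and $\eps_n:=\Lambda(\alpha_n)-\lambda_n>0$. Let $\mu_n$ be any minimizer of $\E_{\alpha_n,\lambda_n}$. With $a,A,H,P_\pm$ evaluated at $\alpha_n$, set
\begin{equation}\label{eq:scales}
\ell_n=\Big(\frac{m\,\eps_n}{a^2A}\Big)^{1/2},\qquad t_n=A\,\ell_n^{\,s+2}.
\end{equation}
Then, as $n\to\infty$:
\begin{enumerate}
\item $\mu_n\to\muf$ weakly, and the Hausdorff distance between $\supp\mu_n$ and $(B_R\times\{0\})\cup\{P_+,P_-\}$ tends to zero.
\item The restriction $\sigma_n^\pm$ of $\mu_n$ to $\{\pm y>H/2\}$ has mass $(1+o(1))\,t_n$. The image of $\sigma_n^\pm/t_n$ under $z\mapsto(z-P_\pm)/\ell_n$ converges weakly to $\muf$.
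\item The minimal energy satisfies
\[
\min\E_{\alpha_n,\lambda_n}=\Ef-\Big(\frac4{s+4}+o(1)\Big)H^2\,\eps_n\,t_n .
\]
\end{enumerate}
\end{theorem}

Just below the threshold, the support of every ground state thus has at least three components, and the two new ones are asymptotically small copies of the flat state. For $d=3$, $s=1$, $\lambda=1$ they appear at height $H\approx0.41R$. Their radius is of order $(\alpha_*-\alpha)^{1/2}$, their mass of order $(\alpha_*-\alpha)^{3/2}$, and the energy gain of order $(\alpha_*-\alpha)^{5/2}$. The mechanism is reminiscent of the birth of a cut in random matrix theory \cite{Eynard}. Related thresholds for a convex energy arise when an isotropic Riesz gas is pushed against a hard wall \cite{BLY}.

We do not describe the minimizers in the middle of the interval $(\aL,\alpha_*)$. Nor do we treat exponents $s<d-3$, for which the construction of Section~\ref{sec:radial} does not produce positive measures.

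\subsection{Method of proof: Averaging over projections}
For $\tau\in\R^k$ let
\[
\pi_\tau(x,y)=x+\tau y
\]
be the oblique projection onto the hyperplane. We project the whole system along a random direction, with $\tau$ drawn from a radial probability measure $\rho$. On average the trap becomes $V_{\lambda'}$ with $\lambda'=\int|\tau|^2d\rho$, and the interaction becomes
\begin{equation}\label{eq:K}
K(x,y)=\int|x+\tau y|^{-s}\,d\rho(\tau).
\end{equation}
If $\lambda'\le\lambda$ and $K\le W_\alpha$, flattening does not raise the energy. By homogeneity, the second condition says that the Riesz potential of $\rho$ in $\R^k$ stays below $W_\alpha(\cdot,1)$.

Two ingredients here come from earlier work. The first is to bound a nonconvex kernel from below by a convex one that agrees with it on the wall, as in \cite{CMMRSV1,CS2,CS3}. The second is to write convex kernels as superpositions of projected Riesz kernels, which is due to Carrillo and Shu \cite{CS2}. Our contribution is to find the best comparison kernel and to show that it loses nothing. The steps are as follows.
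\begin{itemize}
\item We construct a measure $\rho$, supported on $B_a$, whose potential equals $W_\alpha(\cdot,1)$ on $B_a$ and is smaller outside. Its second moment is $\Lambda(\alpha)$.
\item We observe that the disc $B_R\times\{0\}$ is seen from $P_\pm$ exactly under the slopes in $B_a$. A test charge at $P_\pm$ then loses nothing in the comparison, and this makes the bound sharp.
\item We use the remainder $W_\alpha-K$ to prove that the disc is stable against thin perturbations. Below the threshold the energy can therefore only be lowered near $P_\pm$. A rescaling there leads back to \eqref{eq:E}, with a trap to which Theorem~\ref{thm:main}(1) applies.
\end{itemize}

Section~\ref{sec:kernel} contains the construction of $\rho$ and the proof of Theorem~\ref{thm:main}. Minimizers below the threshold are analysed in Section~\ref{sec:below}.

\section{Estimates for the interaction kernel}\label{sec:kernel}

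We first state the pointwise comparison and its consequence for the energy. The measure $\rho$ is built in Section~\ref{sec:constr} from the classical formulas recalled in Section~\ref{sec:radial}. From now on $\alpha>\aL$ and $\Lambda=\Lambda(\alpha)$.

\subsection{Energy lower bounds}

\begin{proposition}[\textbf{The averaging measure}]\label{pro:rho}\mbox{}\\
There is a radial probability measure $\rho$ on $\R^k$ with
\[
\supp\rho=B_a,\qquad\int|\tau|^2\,d\rho(\tau)=\Lambda,
\]
such that, with $K$ as in \eqref{eq:K}, the difference $D=W_\alpha-K$ satisfies for $z\ne0$
\begin{align}
D(x,y)&=0&&\text{if }y=0\text{ or }|x|\le a|y|,\label{eq:D0}\\
D(x,y)&>0&&\text{if }|x|>a|y|>0,\label{eq:D1}\\
D(x,y)&\ge c\,y^2|x|^{-s-2}&&\text{if }|x|\ge2a|y|.\label{eq:D2}
\end{align}
The constant $c>0$ is locally uniform in $\alpha$.
\end{proposition}

We set $D(0)=0$, so that $W_\alpha=K+D$ everywhere. For a probability measure $\nu$ on $\R^k$ let
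\[
U^\nu(x)=\int|x-x'|^{-s}d\nu(x'),\qquad \I[\nu]=\int\big(U^\nu+|x|^2\big)\,d\nu .
\]
Thus $\I[\nu]$ is the energy of the flat measure $\nu\otimes\delta_0$. We write $\pi_\tau\mu$ for the image of $\mu$ under $\pi_\tau$, and $\pi_\tau Z$ for the flat configuration obtained by projecting each point of $Z$.

\begin{corollary}[\textbf{Splitting of the energy}]\label{cor:split}\mbox{}\\
For every probability measure $\mu$ on $\R^d$,
\begin{equation}\label{eq:split}
\E_{\alpha,\Lambda}[\mu]=\int\I[\pi_\tau\mu]\,d\rho(\tau)+\iint D(z-z')\,d\mu(z)\,d\mu(z').
\end{equation}
If $\lambda\ge\Lambda$, then for every configuration $Z$,
\begin{equation}\label{eq:splitN}
H_N(Z)\ge\int H_N(\pi_\tau Z)\,d\rho(\tau)+\frac1{N^2}\sum_{i\ne j}D(z_i-z_j).
\end{equation}
\end{corollary}

\begin{proof}
We have $K(z-z')=\int|\pi_\tau z-\pi_\tau z'|^{-s}d\rho(\tau)$. Since $\rho$ has mean zero, we also have $V_\Lambda(z)=\int|\pi_\tau z|^2d\rho(\tau)$. All terms are nonnegative, so the integrals may be exchanged.
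\end{proof}

\subsection{Potentials of radial charges}\label{sec:radial}
Let $\omega_r$ be the probability measure on $B_r$ with density proportional to $(r^2-|x|^2)^{-q}$ if $q<1$, and the uniform measure on $\partial B_r$ if $q=1$. Its second moment is $kr^2/(s+2)$. It is the Riesz equilibrium measure of the ball, and its potential is
\begin{equation}\label{eq:riesz}
r^s\,U^{\omega_r}(x)=p\,\Bt\;\beta\big(\{w:\ |x|^2w\le r^2\}\big),\qquad x\in\R^k .
\end{equation}
For $q=1$ this is Newton's theorem. For $q<1$ it is the classical formula of M.~Riesz; see \cite{Landkof}, and \cite{BGR} for the values outside the ball.

We superpose these measures, as is customary for equilibrium problems in an external field (compare \cite{BuyRak}). Given a nonnegative, nonincreasing $F\in C^1([0,L])$, define the positive measure
\[
\rho_F=\frac1{p\,\Bt}\Big(F(L)L^s\,\omega_L+\int_0^L\big(-F'(r)\big)\,r^s\,\omega_r\,dr\Big).
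\]
Using \eqref{eq:riesz} and integrating in $r$, we obtain
\begin{equation}\label{eq:UF}
U^{\rho_F}(x)=\int_{\{|x|^2w\le L^2\}}F\big(|x|\sqrt w\big)\,d\beta(w),
\end{equation}
while an integration by parts gives
\begin{equation}\label{eq:moments}
\int d\rho_F=\frac2\Bt\int_0^LF(r)\,r^{s-1}dr,\qquad\int|x|^2d\rho_F=\frac2{m\Bt}\int_0^LF(r)\,r^{s+1}dr .
\end{equation}

The choice $L=R$, $F(r)=(R^2-r^2)/(2m)$ gives a density of the form \eqref{eq:flat}. Its mass is one if
\begin{equation}\label{eq:R}
R^{s+2}=2p(p+1)\,m\,\Bt ,
\end{equation}
and this defines $R$ and $\nuf$. By \eqref{eq:UF},
\begin{equation}\label{eq:psi}
U^{\nuf}(x)+\frac{|x|^2}2=\frac{R^2}{2m}+\psi(x),\qquad\psi(x)=\frac1{2m}\int\big(|x|^2w-R^2\big)_+\,d\beta(w).
\end{equation}
The function $\psi$ is continuous and nonnegative, and it vanishes exactly on $B_R$. By \eqref{eq:moments} the second moment of $\nuf$ is $kR^2/(s+4)$, so
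\begin{equation}\label{eq:Ef}
\Ef=\I[\nuf]=\frac{R^2}{2m}+\frac12\int|x|^2d\nuf=\frac{s+2}{s+4}\,\frac{R^2}{m}.
\end{equation}

For a difference $\sigma$ of two probability measures of finite energy, one has \cite{Landkof}
\begin{equation}\label{eq:norm}
\norm{\sigma}^2:=\iint|x-x'|^{-s}d\sigma\,d\sigma=C_{k,s}\int_{\R^k}|\xi|^{-2q}\,|\widehat\sigma(\xi)|^2d\xi,\qquad C_{k,s}>0 .
\end{equation}
Expanding the square and using \eqref{eq:psi}, we find for $\I[\nu]<\infty$ that
\begin{equation}\label{eq:flatmin}
\I[\nu]=\Ef+\norm{\nu-\nuf}^2+2\int\psi\,d\nu .
\end{equation}
In particular $\nuf$ is the unique minimizer of $\I$.

\subsection{Construction of the averaging measure}\label{sec:constr}
We now prove Proposition~\ref{pro:rho}, together with the properties of $\Lambda$ stated in Theorem~\ref{thm:main}.

\subsubsection*{The radius} For $0<u<1$ let
\[
M(u)=\frac1{\beta([u,1])}\int_u^1v\,d\beta(v).
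\]
Then $M(u)>u$, $M'>0$, and $M$ maps $(0,1)$ onto $(m,1)$. The condition $\int_b^1h\,d\beta=0$ reads $M(b)=m(1+1/\alpha)$, and the right side lies in $(m,1)$ exactly when $\alpha>\aL$. So $b$ is well defined and is a $C^1$ function of $\alpha$. Moreover
\begin{equation}\label{eq:hM}
h(v)=\frac\alpha m\big(M(b)-v\big),
\end{equation}
which is positive on $[0,b]$. Differentiation shows that
\[
G(v):=\int_0^v\Big(1-\frac wm\Big)d\beta(w)=\frac{v^p(1-v)^q}{p\,\Bt},
\]
so the equation for $b$ can also be written as
\begin{equation}\label{eq:bG}
\beta([b,1])=\alpha\,G(b).
\end{equation}

We shall need the fact that $f(u)=M(u)/u$ satisfies
\begin{equation}\label{eq:fdec}
f'(u)<0\quad\text{for }0<u<1 .
\end{equation}
To see this, put $\kappa=(1-u)/u$ and substitute $v=u(1+\kappa t)$. Then $f=J_p/J_{p-1}$, where
\[
J_j=\int_0^1(1+\kappa t)^j(1-t)^{q-1}dt .
\]
Since $\kappa\,\partial_\kappa J_j=j(J_j-J_{j-1})$, we get
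\[
\kappa\,\partial_\kappa\log f=p\Big(\frac{J_{p-2}}{J_{p-1}}-\frac{J_{p-1}}{J_p}\Big)+\Big(1-\frac{J_{p-2}}{J_{p-1}}\Big).
\]
The first bracket is nonnegative by the Cauchy--Schwarz inequality, and the second is positive. As $d\kappa/du<0$, this proves \eqref{eq:fdec}.

\subsubsection*{The measure} Take $\rho=\rho_F$ with $L=a$ and
\[
F(r)=(1-v)^{k/2}\,h(v),\qquad v=\frac{r^2}{1+r^2}.
\]
The interval $0\le r\le a$ corresponds to $0\le v\le b$. Hence $F>0$ and $F'<0$ on $(0,a]$, and $\rho$ is a positive radial measure with support $B_a$. Since $p+q=k/2$, we have $2\Bt^{-1}F(r)r^{s-1}dr=h(v)\,d\beta(v)$. Formulas \eqref{eq:moments} therefore give
\[
\int d\rho=\int_0^bh\,d\beta=\int_0^1h\,d\beta=1,\qquad\int|\tau|^2d\rho=\frac1m\int_0^bh(v)\,\frac v{1-v}\,d\beta(v)=\Lambda .
\]

\subsubsection*{The potential} Let $X=|x|^2$ and $\zeta=X/(1+X)$. In \eqref{eq:UF} we substitute $w'=(1+X)w/(1+Xw)$, which maps $(0,1)$ onto itself and satisfies
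\[
\frac{Xw}{1+Xw}=\zeta w',\qquad d\beta(w')=(1+X)^p(1+Xw)^{-k/2}\,d\beta(w).
\]
The result is
\[
K(x,1)=U^\rho(x)=(1+X)^{-p}\int_{\{\zeta w'\le b\}}h(\zeta w')\,d\beta(w').
\]
Without the restriction $\zeta w'\le b$, the right side would equal $(1+X)^{-p}(1+\alpha-\alpha\zeta)=W_\alpha(x,1)$. The restriction is void if $\zeta\le b$, so $D(x,1)=0$ for $|x|\le a$. For $|x|>a$ we use \eqref{eq:hM} to write
\begin{align*}
D(x,1)&=(1+X)^{-p}\int_{b/\zeta}^1h(\zeta w')\,d\beta(w')\\
&=\frac{\alpha b}m\,(1+X)^{-p}\,\beta\big([b/\zeta,1]\big)\,\big(f(b)-f(b/\zeta)\big),
\end{align*}
which is positive by \eqref{eq:fdec}. If $|x|\ge2a$, then $b/\zeta=b+b/X$ stays in a compact subinterval of $(0,1)$. Thus \eqref{eq:fdec} gives $D(x,1)\ge c|x|^{-s-2}$, with $c$ locally uniform in $\alpha$. Finally, $D(x,0)=0$ and $D(x,y)=|y|^{-s}D(x/|y|,1)$ for $y\neq0$. This proves \eqref{eq:D0}--\eqref{eq:D2}, and hence Proposition~\ref{pro:rho}.\hfill\qed

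\subsubsection*{The critical curve} We differentiate \eqref{eq:Lambda} in $\alpha$ and eliminate $db/d\alpha$ by means of $\int_0^bh\,d\beta=1$. An integration by parts then gives
\[
\Lambda'(\alpha)=\frac1m\int_0^b\Big(\frac v{1-v}-\frac b{1-b}\Big)G'(v)\,dv=-\frac1m\int_0^b\frac{G(v)}{(1-v)^2}\,dv<0 .
\]
Since $\rho$ is a probability measure on $B_a$,
\begin{equation}\label{eq:La}
\Lambda\le a^2 .
\end{equation}
As $\alpha\to\infty$ we have $b\to0$, hence $\Lambda\to0$. As $\alpha\downarrow\aL$ we have $b\to1$ and $h(v)\to(1+\aL)(1-v)$, while $0\le h(v)\le(1+\alpha)(1-v)$ on $[0,b]$. Dominated convergence gives $\Lambda\to1+\aL$.

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

\subsubsection*{The flat phase} Let $\lambda\ge\Lambda$. By \eqref{eq:split} and \eqref{eq:flatmin},
\[
\E_{\alpha,\lambda}[\mu]\ge\E_{\alpha,\Lambda}[\mu]\ge\Ef .
\]
If $\E_{\alpha,\lambda}[\mu]=\Ef$, then $\pi_\tau\mu=\nuf$ for $\rho$-almost every $\tau$. The quadratic polynomial $\tau\mapsto\int|x+\tau y|^2d\mu$ is then constant on $\supp\rho=B_a$, so $\int y^2d\mu=0$. Hence $\mu$ is flat, and $\mu=\muf$.

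Next let $Z$ minimize $H_N$. Since $H_N(\pi_\tau Z)\ge H_N(Z)$ for all $\tau$, inequality \eqref{eq:splitN} forces $D(z_i-z_j)=0$ for all $i\ne j$, and $H_N(\pi_\tau Z)=H_N(Z)$ for $\rho$-almost every $\tau$. Suppose that $y_i\ne y_j$. By \eqref{eq:D1}, the point $\tau_0=-(x_i-x_j)/(y_i-y_j)$ belongs to $B_a=\supp\rho$. But $\pi_{\tau_0}z_i=\pi_{\tau_0}z_j$, so $H_N(\pi_\tau Z)\to\infty$ as $\tau\to\tau_0$, a contradiction. All $y_i$ are therefore equal. Their common value is zero, since otherwise a translation would lower the trap energy.

\subsubsection*{The contact set} Consider the potential of the flat state in the critical trap,
\[
\Phi=W_\alpha*\muf+\frac12V_\Lambda-\frac{R^2}{2m}.
\]
Writing $W_\alpha=K+D$ and using \eqref{eq:psi}, we obtain
\[
\Phi(x,y)=\int\psi(x+\tau y)\,d\rho(\tau)+\int D(x-x',y)\,d\nuf(x').
\]
Both terms are nonnegative, and $\Phi(x,0)=\psi(x)$. For $y\ne0$, the first term vanishes if and only if $|x|+a|y|\le R$. By \eqref{eq:D0} and \eqref{eq:D1}, the second vanishes if and only if $|x|+R\le a|y|$. Both hold only when $x=0$ and $a|y|=R$. We conclude that
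\begin{equation}\label{eq:contact}
\Phi\ge0,\qquad\{\Phi=0\}=(B_R\times\{0\})\cup\{P_+,P_-\}.
\end{equation}

\subsubsection*{Sharpness} Let $\lambda<\Lambda$, and let $\sigma$ be the uniform probability measure on a small ball of $\R^d$ about $P_+$. It has finite energy, and by \eqref{eq:Ef}
\[
\frac{d}{dt}\,\E_{\alpha,\lambda}\big[(1-t)\muf+t\sigma\big]\Big|_{t=0}=\int\big(2\Phi-(\Lambda-\lambda)y^2\big)\,d\sigma .
\]
Since $\Phi$ is continuous near $P_+$ and vanishes there, the right side is negative if the ball is small enough. Hence $\min\E_{\alpha,\lambda}<\Ef$.

Drawing $N$ independent points from a minimizer shows that $\min H_N\le\min\E_{\alpha,\lambda}$. On the other hand, let $Z_N$ be flat configurations of bounded energy, with empirical measures $\nu_N$ on $\R^k$. These measures are tight, and for every $T>0$
\[
\iint\min\big(|x-x'|^{-s},T\big)\,d\nu_N\,d\nu_N+\int|x|^2d\nu_N\le H_N(Z_N)+\frac TN .
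\]
Letting $N\to\infty$ along a subsequence and then $T\to\infty$ gives $\liminf H_N(Z_N)\ge\min\I=\Ef$. So minimizers of $H_N$ are not flat for large $N$.

For the last assertion of the theorem it remains to consider $\alpha\le\aL$ and $\lambda=1$. The minimal energy is nondecreasing in $\alpha$ and is below $\Ef$ on $(\aL,\alpha_*)$. It is therefore below $\Ef$ for all $\alpha<\alpha_*$.\hfill\qed

\section{Applications to minimizers below the threshold}\label{sec:below}

By \eqref{eq:contact}, a minimizer near the critical curve can only live close to the disc or close to $P_\pm$. The next two propositions deal with these regions, and we combine them in Section~\ref{sec:concl}. All constants in this section are uniform for $\alpha$ in a compact subset of $(\aL,\infty)$. We write
\[
\mathcal D[\mu]=\E_{\alpha,\Lambda}[\mu]-\Ef\ge0,\qquad Q_{r,\delta}=\{|x|\le r,\ |y|\le\delta\}.
\]

\begin{proposition}[\textbf{Stability under thin perturbations}]\label{pro:stab}\mbox{}\\
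There are $\delta\in(0,H/4)$ and $C<\infty$ such that every probability measure $\mu$ of finite energy supported in $Q_{R+1,\delta}$ satisfies
\begin{equation}\label{eq:stab1}
\int y^2d\mu\le C\,\mathcal D[\mu]
\end{equation}
and, for every $\varphi\in C^1(Q_{R+3,\delta})$,
\begin{equation}\label{eq:stab2}
\Big|\int\varphi\,d(\mu-\muf)\Big|\le C\norm{\varphi}_{C^1}\mathcal D[\mu]^{1/2}.
\end{equation}
\end{proposition}

By \eqref{eq:stab1}, $\muf$ remains the unique minimizer among measures supported in $Q_{R+1,\delta}$ when $\lambda$ is slightly below $\Lambda$. The transition is thus not caused by a buckling of the disc.

\begin{proposition}[\textbf{Effective trap at the contact points}]\label{pro:hess}\mbox{}\\
As $z=(x,y)\to0$,
\begin{equation}\label{eq:hess}
2\Phi(P_\pm+z)=A\,V_{ka^2}(z)+O(|z|^3).
\end{equation}
\end{proposition}

Note that $ka^2\ge\Lambda$ by \eqref{eq:La}. The effective trap therefore lies in the flat phase.

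\subsection{Stability of the disc}
We prove Proposition~\ref{pro:stab}. We take $\delta\le\min(1,1/a)$. We may assume $\mathcal D[\mu]\le1$, since otherwise both estimates are trivial.

Let $\bar y=\int y\,d\mu$ and $S=\int(y-\bar y)^2d\mu$. Translating $\mu$ by $(0,-\bar y)$ lowers its energy by $\Lambda\bar y^2$, so Theorem~\ref{thm:main} gives
\[
\Lambda\,\bar y^2\le\mathcal D[\mu].
\]
To bound $S$, call two points of $Q_{R+1,\delta}$ \emph{close} if $|x-x'|<4a\delta$. The points close to a given one form a set of diameter at most $(8a+2)\delta$. Since $W_\alpha\ge|z|^{-s}$, the square of its $\mu$-measure is at most $((8a+2)\delta)^s(\Ef+1)$. We fix $\delta$ so small that this measure is at most $1/8$. Then
\[
\iint_{\text{close}}(y-y')^2d\mu\,d\mu\le2\iint_{\text{close}}\big((y-\bar y)^2+(y'-\bar y)^2\big)\,d\mu\,d\mu\le\frac S2,
\]
whereas the integral of $(y-y')^2$ over all pairs equals $2S$. If $z,z'$ are not close, then $2a|y-y'|\le|x-x'|\le2R+2$, and \eqref{eq:D2} gives $D(z-z')\ge c(y-y')^2$. From \eqref{eq:split} we get
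\[
\mathcal D[\mu]\ge\iint D(z-z')\,d\mu\,d\mu\ge c\,S .
\]
This proves \eqref{eq:stab1}.

For \eqref{eq:stab2}, let $\chi$ be a smooth cut-off equal to $1$ on $B_{R+2}$ and supported in $B_{R+3}$, and put $\varphi_0(x)=\chi(x)\varphi(x,0)$. For $\tau\in B_a$ and $z\in Q_{R+1,\delta}$ we have $\pi_\tau z\in B_{R+2}$, so
\[
|\varphi(z)-\varphi_0(\pi_\tau z)|\le(1+a)\norm{\varphi}_{C^1}|y| .
\]
Since $|\xi|^{2q}\le1+|\xi|^2$, formula \eqref{eq:norm} implies $|\int\varphi_0\,d\sigma|\le C\norm{\varphi_0}_{H^1}\norm{\sigma}$. Therefore
\[
\Big|\int\varphi\,d(\mu-\muf)\Big|\le C\norm{\varphi}_{C^1}\Big(\int|y|\,d\mu+\norm{\pi_\tau\mu-\nuf}\Big)
\]
for $\rho$-almost every $\tau$. By \eqref{eq:split} and \eqref{eq:flatmin}, $\int\norm{\pi_\tau\mu-\nuf}^2d\rho\le\mathcal D[\mu]$. Integrating over $\tau$ and using \eqref{eq:stab1} completes the proof.\hfill\qed

\subsection{The potential on the axis}
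We prove Proposition~\ref{pro:hess}. The function $\Phi$ is smooth for $y\ne0$, radial in $x$ and even in $y$. By \eqref{eq:contact} it has a minimum, equal to zero, at $P_+$. It is thus enough to show that
\begin{equation}\label{eq:second}
\Delta_x\Phi(P_+)=kA,\qquad\partial_y^2\Phi(P_+)=ka^2A .
\end{equation}
Put $Y=y^2$ and $u(x,Y)=\int(|x-x'|^2+Y)^{-p}d\nuf(x')$. Then
\begin{equation}\label{eq:Phiu}
\Phi=u-\frac\alpha p\,Yu_Y+\frac12\big(|x|^2+\Lambda Y\big)-\frac{R^2}{2m}.
\end{equation}
Under $\nuf$, the variable $|x'|^2/R^2$ has the beta distribution with parameters $k/2$ and $2-q$, whose sum is $p+2$. Euler's integral therefore gives, on the axis $x=0$,
\[
u_{YY}=p(p+1)\,Y^{q-2}\,(Y+R^2)^{-k/2}.
\]
We use the variable $v=R^2/(Y+R^2)$, which equals $b$ at $P_+$ and satisfies $Y\partial_Y=-v(1-v)\partial_v$. With \eqref{eq:R} we find on the axis
\begin{equation}\label{eq:uYY}
Yu_{YY}=\frac{v^{p+1}(1-v)^{q-1}}{2m\Bt},\qquad Yu_{YYY}=\Big(q-2-\frac k2(1-v)\Big)u_{YY}.
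\end{equation}

\subsubsection*{The vertical direction} From \eqref{eq:Phiu} and \eqref{eq:uYY},
\[
\Phi_{YY}=\Big(1-\frac{2\alpha}p\Big)u_{YY}-\frac\alpha p\,Yu_{YYY}=h(v)\,u_{YY}.
\]
At $P_+$ we have $\Phi_Y=0$, so $\partial_y^2\Phi=4Y\Phi_{YY}$ there. By \eqref{eq:hM} and \eqref{eq:bG},
\[
\partial_y^2\Phi(P_+)=\frac{2p}m\,a^2\,G(b)\,h(b)=\frac{ka^2}m\,\beta([b,1])\big(M(b)-b\big)=ka^2A .
\]

\subsubsection*{The horizontal directions} Differentiating the kernel shows that $\Delta_xu=-4g$, where $g=(1-q)u_Y+Yu_{YY}$. On the axis, \eqref{eq:uYY} gives
\[
Yg_Y=-\frac k2(1-v)\,Yu_{YY}=-\frac{kp}{4m}\,v\,G(v).
\]
Since $g\to0$ as $Y\to\infty$, integration yields $g=\frac k{4m}\int_0^vw\,d\beta(w)$. Hence
\[
\Delta_x\Phi=k-4g+\frac{4\alpha}p\,Yg_Y=\frac km\Big(\int_v^1w\,d\beta(w)-\alpha\,v\,G(v)\Big).
\]
At $v=b$ this equals $kA$, by \eqref{eq:bG}. This proves \eqref{eq:second}.\hfill\qed

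\subsection{Conclusion of the proof of Theorem~\ref{thm:sat}}\label{sec:concl}
Tightness, lower semicontinuity and the uniqueness in Theorem~\ref{thm:main} give the following fact, which we use twice:
\begin{equation}\label{eq:compact}
\left.\begin{array}{c}(\alpha_n,\lambda_n')\to(\alpha_\infty,\lambda'),\quad\lambda'\ge\Lambda(\alpha_\infty),\\[2pt] \limsup\E_{\alpha_n,\lambda_n'}[\mu_n']\le\Ef\end{array}\right\}\quad\Longrightarrow\quad\mu_n'\to\muf\ \text{ weakly.}
\end{equation}

\subsubsection*{Localization of the support} Since $\E_{\alpha_n,\lambda_n}[\mu_n]\le\Ef$, we have $\mu_n\to\muf$. Varying $\mu_n$ by bounded densities shows that $W_{\alpha_n}*\mu_n+\frac12V_{\lambda_n}$ is constant $\mu_n$-almost everywhere. By lower semicontinuity,
\[
W_{\alpha_n}*\mu_n+\frac12V_{\lambda_n}\le\E_{\alpha_n,\lambda_n}[\mu_n]-\frac12\int V_{\lambda_n}d\mu_n\qquad\text{on }\supp\mu_n .
\]
The supports are thus uniformly bounded. By \eqref{eq:Ef}, the upper limit of the right side is at most $R^2/(2m)$. If $z_n\in\supp\mu_n$ and $z_n\to z$, lower semicontinuity gives $\Phi(z)\le0$, with $\Phi$ taken at $\alpha_\infty$. So $z$ belongs to the contact set \eqref{eq:contact}.

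From now on $\Lambda,a,A,H,P_\pm,\Phi$ and $\mathcal D$ are taken at $\alpha=\alpha_n$. We have shown that there is a sequence $\eta_n\to0$ such that, for large $n$, the measure $\mu=\mu_n$ has the form
\begin{equation}\label{eq:form}
\mu=(1-t)\mu_0+\sigma_++\sigma_-,\qquad t=t_++t_-\to0 .
\end{equation}
Here $\mu_0$ is a probability measure on $Q_{R+1,\delta}$, and $\sigma_\pm$ is a positive measure of mass $t_\pm$ supported within distance $\eta_n$ of $P_\pm$. Enlarging $\eta_n$, we may assume that $\eta_n\ge R\ell_n$.

\subsubsection*{Expansion of the energy} Consider any sequence of finite-energy measures of the form \eqref{eq:form}, and let $\sigma=\sigma_++\sigma_-$. The kernel
\[
\mathcal J(z,z')=W_\alpha(z-z')+\tfrac12V_\Lambda(z)+\tfrac12V_\Lambda(z')-\Ef
\]
satisfies $\iint\mathcal J\,d\mu\,d\mu=\mathcal D[\mu]$ and, by \eqref{eq:Ef}, $\int\mathcal J(z,\cdot)\,d\muf=\Phi(z)$. Therefore
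\begin{equation}\label{eq:expand}
\E_{\alpha_n,\lambda_n}[\mu]-\Ef=\mathcal R+2(1-t)\int\Phi\,d\sigma+\iint\mathcal J\,d\sigma\,d\sigma-\eps_n\int y^2d\sigma ,
\end{equation}
where
\[
\mathcal R=(1-t)^2\mathcal D[\mu_0]-\eps_n(1-t)\int y^2d\mu_0+2(1-t)\iint\mathcal J\,d(\mu_0-\muf)\,d\sigma .
\]
If $\mu_0=\muf$, then $\mathcal R=0$. In general, the functions $\mathcal J(z,\cdot)$ with $z\in\supp\sigma$ are bounded in $C^1(Q_{R+3,\delta})$. Proposition~\ref{pro:stab} then gives, for large $n$,
\[
\mathcal R\ge\tfrac12\mathcal D[\mu_0]-Ct\,\mathcal D[\mu_0]^{1/2}\ge-C't^2 .
\]
Next,
\[
\iint\mathcal J\,d\sigma\,d\sigma=\sum_\pm\iint W_\alpha\,d\sigma_\pm\,d\sigma_\pm+O(t^2),\qquad t_\pm^2\le(2\eta_n)^s\iint W_\alpha\,d\sigma_\pm\,d\sigma_\pm ,
\]
so all terms of order $t^2$ are negligible against the self-energies. On $\supp\sigma_\pm$ we have $y^2=(1+o(1))H^2$ and, by Proposition~\ref{pro:hess}, $2\Phi(z)=(1+o(1))A\,V_{ka^2}(z-P_\pm)$. Thus \eqref{eq:expand} yields
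\begin{multline}\label{eq:reduced}
\E_{\alpha_n,\lambda_n}[\mu]-\Ef\ge(1+o(1))\sum_\pm\Big(\iint W_\alpha\,d\sigma_\pm\,d\sigma_\pm+A\int V_{ka^2}(z-P_\pm)\,d\sigma_\pm\Big)\\-(1+o(1))\,\eps_nH^2\,t ,
\end{multline}
with equality when $\mu_0=\muf$.

Define $\theta_\pm\ge0$ by $t_\pm=\theta_\pm^{s+2}t_n$. Let $\widetilde\sigma_\pm$ be the image of $\sigma_\pm/t_\pm$ under $z\mapsto(z-P_\pm)/(\theta_\pm\ell_n)$, or $\muf$ if $t_\pm=0$. By homogeneity and $t_n=A\ell_n^{s+2}$, the bracket in \eqref{eq:reduced} equals
\[
A\,\ell_n^2\,t_n\,\theta_\pm^{s+4}\,\E_{\alpha_n,ka^2}[\widetilde\sigma_\pm].
\]
From \eqref{eq:scales} and \eqref{eq:Ef} we have $A\ell_n^2\Ef=\frac{s+2}{s+4}\,\eps_nH^2$. Hence
\begin{equation}\label{eq:final}
\frac{\E_{\alpha_n,\lambda_n}[\mu]-\Ef}{\eps_nH^2t_n}\ge\sum_\pm\Big((1+o(1))\,\frac{s+2}{s+4}\,\theta_\pm^{s+4}\,\frac{\E_{\alpha_n,ka^2}[\widetilde\sigma_\pm]}{\Ef}-(1+o(1))\,\theta_\pm^{s+2}\Big),
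\end{equation}
again with equality when $\mu_0=\muf$.

\subsubsection*{Energy upper bound} Take $\mu_0=\widetilde\sigma_\pm=\muf$ and $\theta_\pm=1$. This trial state has the form \eqref{eq:form}, because $\eta_n\ge R\ell_n$. The equality case of \eqref{eq:final} gives
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac{\min\E_{\alpha_n,\lambda_n}-\Ef}{\eps_nH^2t_n}\le-\frac4{s+4}.
\end{equation}

\subsubsection*{Energy lower bound} Now apply \eqref{eq:final} to $\mu_n$. Since $ka^2\ge\Lambda$, Theorem~\ref{thm:main} gives $\E_{\alpha_n,ka^2}[\widetilde\sigma_\pm]\ge\Ef$. The function
\[
\theta\mapsto\frac{s+2}{s+4}\,\theta^{s+4}-\theta^{s+2}
\]
tends to $+\infty$ at infinity and attains its minimum $-2/(s+4)$ on $[0,\infty)$ only at $\theta=1$. Comparison with \eqref{eq:upper} proves part (3). It also forces $\theta_\pm\to1$ and $\E_{\alpha_n,ka^2}[\widetilde\sigma_\pm]\to\Ef$. By \eqref{eq:compact} we get $\widetilde\sigma_\pm\to\muf$, which is part (2). In particular $\supp\mu_n$ contains points within distance $\eta_n$ of both $P_+$ and $P_-$. Together with the localization of the support and the convergence $\mu_n\to\muf$, this proves part (1).\hfill\qed

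\end{document}
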